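\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\par\noindent Q.E.D.\par\medskip}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title{From Stefan problems to the Hele-Shaw problem:\\
A short proof of the ``Mesa'' limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blank, Korten, and Moore showed that one phase Stefan problems in an exterior
domain converge, as the diffusivity tends to infinity, to the unique weak solution
of a Hele-Shaw problem with a mushy region, and that at every time the free boundary
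of the limit is that of an obstacle problem. We give a short proof. The time
integral of the temperature is the least nonnegative supersolution of a linear
equation, and comparing it with combinations of time translates gives convergence
at every point. No theory of the Stefan problem is used.
\end{abstract}

\section{Introduction}

Let $D\subset\R^n$ be a bounded open set, the slot, from which fluid is pushed at
pressure $p$ into $\Omega:=\R^n\setminus\overline D$. In the Hele-Shaw problem the
pressure $V$ is harmonic in a growing region $A(t)$, equals $p$ on $\partial D$, and
vanishes on the free boundary $\Omega\cap\partial A(t)$. This boundary advances with
speed $|\nabla V|/(1-u_I)$, where $u_I(x)$ is the fraction of the cell that is filled
at the start. The set where $0<u_I<1$ is called mushy.

Fronts can collide, so a weak notion of solution is needed. Blank, Korten, and
Moore \cite{BKM} obtain one as the ``Mesa'' limit $m\to\infty$ of the Stefan problems
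\begin{equation}\label{eq:stefan}
\begin{array}{rll}
u^{(m)}_t&=\Delta V_m,\quad V_m=m(u^{(m)}-1)_+\quad&\text{in }\Omega\times(0,\infty),\\
V_m&=p&\text{on }\partial D\times(0,\infty),\\
u^{(m)}(\cdot,0)&=u_I&\text{in }\Omega.
\end{array}
\end{equation}
We treat the Hele-Shaw problem as the case $m=\infty$ (see Definition~\ref{def:weak}),
and we work under their assumptions:
\begin{equation}\label{eq:ass}
\begin{array}{l}
D\ne\emptyset\text{ is of class }C^{2,\alpha},\qquad 0<p\in C^{2,\alpha}(\partial D),\\
0\le u_I\le1\text{ is measurable and has bounded support.}
\end{array}
\end{equation}
Neither $D$ nor $\Omega$ has to be connected. Fix $a$ such that the ball $B_a$
contains $\overline D$ and the support of $u_I$, and put
\[
M:=\max p,\qquad f:=1-u_I,\qquad \rho(t):=a+\sqrt{2Mt}.
\]
The minimum diameter $m.d.(E)$ of a set $E$ is the infimum of the widths of the slabs
containing it. The main results of \cite{BKM} are collected in the following statement.

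\begin{theorem}[The Mesa limit]\label{main}
For each $m\in(0,\infty]$ there is exactly one weak solution $(u^{(m)},V_m)$. These
solutions have representatives for which the following holds, with
\[
V:=V_\infty,\qquad A(t):=\{x\in\Omega:V(x,t)>0\},\qquad W(x,t):=\int_0^tV(x,s)\,ds .
\]
\begin{enumerate}
\item[(a)] The functions $u^{(m)}$ and $V_m$ are nondecreasing in $t$, and
$0\le V_m\le M$. At every point of $\Omega\times(0,\infty)$, as $m\uparrow\infty$,
\[
V_m\uparrow V,\qquad
u^{(m)}\to u^{(\infty)}=\chi_{A(t)}+u_I\,\chi_{\Omega\setminus A(t)} .
\]
\item[(b)] For every $t>0$, the function $W(\cdot,t)$ is continuous on
$\overline\Omega$, equals $tp$ on $\partial D$, and solves the obstacle problem
\begin{equation}\label{eq:obst}
W\ge0,\qquad \Delta W=(1-u_I)\chi_{\{W>0\}}\quad\text{in }\Omega .
\end{equation}
Its positivity set in $\Omega$ is $A(t)$.
\item[(c)] For $t>0$ the sets $A(t)$ are open and increasing, lie in $B_{\rho(t)}$,
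and contain all points of $\Omega$ near $\partial D$. Each bounded subset of $\Omega$
lies in $A(t)$ for large $t$. The function $V(\cdot,t)$ is harmonic in $A(t)$ and
tends to $p$ at $\partial D$. For all but countably many $t$, the set $A(t)$ is the
part of $\{u^{(\infty)}(\cdot,t)=1\}$ connected to the slot
(Definition~\ref{def:S}).
\item[(d)] Let $u_I\in C(\overline\Omega)$ and $u_I\le\lambda<1$. There is a modulus
of continuity $\sigma$, depending only on $n$, $\lambda$, and the modulus of continuity
of $u_I$, such that for every $t>0$ and every $x_0\in\Omega\cap\partial A(t)$, with
$d:=\min\{1,\operatorname{dist}(x_0,\partial D)\}$, either
\[
m.d.\big(B_r(x_0)\setminus A(t)\big)\le r\,\sigma(r/d)\quad\text{for all }0<r\le d,
\]
or
\[
\lim_{r\to0}\frac{|B_r(x_0)\cap A(t)|}{|B_r|}=\frac12 .
\]
In the second case $\partial A(t)$ is Reifenberg vanishing near $x_0$. It is $C^1$
there if $u_I$ is Dini continuous, and $C^{k+1,\gamma}$ if $u_I\in C^{k,\gamma}$ with
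$k\ge0$ and $0<\gamma<1$.
\end{enumerate}
\end{theorem}

The proof in \cite{BKM} works with $u^{(m)}$. It draws on the theory of the Stefan
problem (traces, comparison, energy estimates, continuity of the temperature, and a
theorem that the enthalpy jumps), on a uniqueness theorem of Bouillet, and on radial
sub- and supersolutions. It reaches \eqref{eq:obst} for almost every time. The other
times are recovered using the spatial continuity of $V$ and an estimate for
$|A(t)\setminus A(s)|$. None of these auxiliary results is used or reproved here.
(We follow the 2004 version of \cite{BKM}. The journal version also treats Neumann
data, which we do not.)

We start instead from the time integral $W_m$ of the temperature, which we construct
as a least supersolution. Comparisons of one line each show that its difference
quotients
\[
\frac{W_m(x,t)-W_m(x,t-h)}{h}
\]
increase both as $h\downarrow0$ and as $m\uparrow\infty$. The convergence of the
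temperatures is then an exchange of two suprema. The obstacle problem holds at every
time because both of its sides are continuous from the left. Apart from (d), the proof
needs only Schauder's fixed point theorem and textbook facts about the Laplace and heat
equations. Part (d) follows from (b), as it does in \cite{BKM}, by quoting the
regularity theorem for the stationary obstacle problem.

Most of the ingredients are old. Integration in time is the transformation of Baiocchi
\cite{Ba}. It was applied to the Stefan problem by Duvaut \cite{Du} and by Friedman and
Kinderlehrer \cite{FK}, and to the Hele-Shaw problem by Elliott and Janovsk\'y
\cite{EJ}. Our construction of $W_m$ is a version of the one in \cite{FK}. The closest
earlier work is that of Louro and Rodrigues \cite{LR}, who estimate the rate at which
the variational solutions and their free boundaries converge as the specific heat
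(here $1/m$) vanishes. Related limits are studied in \cite{GQ} and \cite{QV}. Bounds
for $\partial_tW_m$ and its monotone dependence on the data are classical; see the
summary in \cite[Section~2.2]{PV}. Comparing a least supersolution with averages of its
translates is a familiar way to prove semiconvexity in space (see for instance
\cite{S}), and our uniqueness proof is Oleinik's energy argument
\cite[Chapter~5]{V}. What we add is to obtain the monotonicity in $m$ from the same
comparison (row 5 in the proof of Lemma~\ref{lem:mono}), and to read the pointwise
statements of the theorem off the difference quotients.

Section 2 defines weak solutions and proves uniqueness. Section 3 constructs $W_m$.
Section 4 contains the comparisons and proves existence, (a), and (b). Sections 5 and 6
prove (c) and (d). The linear facts (L1)--(L3) that we quote are stated in the appendix.

\section{Weak solutions and uniqueness}

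With $1/\infty=0$ and $R\ge a$, we write
\[
L_m:=\Delta-\tfrac1m\partial_t,\qquad \Omega_R:=\Omega\cap B_R,\qquad
Q_{R,T}:=\Omega_R\times(0,T).
\]
Since $B_R$ is connected, every component of $\Omega_R$ borders on $\partial D$. Let
$\nu$ be the unit normal of $\partial D$ pointing into $D$. A \emph{test function} is a
function in $C^2(\overline\Omega\times[0,\infty))$ which has bounded support and
vanishes for $x\in\partial D$. Double integrals are over $\Omega\times(0,\infty)$
unless marked otherwise.

\begin{definition}[Weak solutions]\label{def:weak}
Let $m\in(0,\infty]$. A pair $(u,V)$ of measurable functions is a weak solution if
$V\in L^1(\Omega\times(0,T))$ for all $T$, if almost everywhere
\begin{equation}\label{eq:graph}
V\ge0,\qquad 0\le u-V/m\le1,\qquad u-V/m=1\ \text{ where }V>0,
\end{equation}
and if for every test function $\varphi$
\begin{equation}\label{eq:weak}
\iint(u\varphi_t+V\Delta\varphi)
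=\int_0^\infty\!\!\int_{\partial D}p\,\partial_\nu\varphi-\int_\Omega u_I\,\varphi(\cdot,0).
\end{equation}
\end{definition}

For finite $m$, \eqref{eq:graph} says that $u\ge0$ and $V=m(u-1)_+$. For $m=\infty$ it
is the limiting graph from the introduction of \cite{BKM}.

\begin{remark}[The class of solutions]
We use $C^2$ test functions because a $C^\infty$ function vanishing on a $C^{2,\alpha}$
surface may be forced to have zero gradient there, and $p$ would then drop out of
\eqref{eq:weak}. In \cite{BKM} solutions are only locally integrable, but test functions
need only tend to zero at infinity. That class of solutions is contained in ours.
Indeed, one may take $\varphi$ equal to the real or imaginary part of
$|x|^{-1}e^{i|x|^2}$ for large $|x|$ and $t\le T$, and the integrability of
$V\Delta\varphi$ then forces $V\in L^1(\Omega\times(0,T))$. Conversely, the solutions
built below satisfy \eqref{eq:weak} for the test functions of \cite{BKM} whenever the
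integrals converge absolutely. They have bounded support for $t\le T$, and since $u$
increases in time, $\int_\Omega|u\varphi|(\cdot,T)\le\int_T^\infty\!\int_\Omega u|\varphi_t|\to0$.
\end{remark}

\begin{theorem}[Uniqueness]\label{thm:uniq}
For each $m\in(0,\infty]$ there is at most one weak solution.
\end{theorem}
\begin{pf}
Given two solutions $(u,V)$ and $(\tilde u,\tilde V)$, set
\[
Z:=\int_0^t(V-\tilde V)\,ds,\qquad g:=(u-V/m)-(\tilde u-\tilde V/m),
\]
and extend both by zero to $t<0$. By \eqref{eq:graph}, $|g|\le1$ and $gZ_t\ge0$. For a
test function $\psi$, subtract the two identities \eqref{eq:weak} with
$\varphi=\int_t^\infty\psi\,ds$ and integrate by parts in time. This gives
\begin{equation}\label{eq:veryweak}
\iint Z\,(\Delta\psi+\psi_t/m)=\iint g\psi .
\end{equation}
In particular $L_mZ=g$. We want to multiply this equation by $Z_t$, so we first check
that $Z$ is a strong solution.

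Fix $T$. By (L2), $|Z|+|\nabla Z|\le C$ for $|x|\ge a+2$ and $t\le T$. For $R>2a+4$ take
$\eta\in C_c^\infty(B_R)$ with $0\le\eta\le1$, $\eta=1$ on $B_{R/2}$, and
$|\nabla\eta|\le4/R$. Using $\eta\psi$ in \eqref{eq:veryweak} shows that $\eta Z$
satisfies the same identity with $g$ replaced by
$F:=\eta g+2\nabla\eta\cdot\nabla Z+Z\Delta\eta$, which is bounded in $Q_{R,T}$. Let $w$
be the solution of $L_mw=F$ in $Q_{R,T}$ given by (L1). Then $\eta Z-w$ is orthogonal to
$\Delta\psi+\psi_t/m$ for every $\psi\in C^2(\overline{Q_{R,T}})$ that vanishes on
$\partial\Omega_R$ and for $t$ near $T$. By (L1) with time reversed, these expressions
include all of $C_c^\infty(Q_{R,T})$, so $\eta Z=w$. Hence
$Z\in L^2(0,T;H^2(\Omega_r))$ for every $r\ge a$, with zero trace on $\partial D$.

Now let $z$ and $g^h$ be the averages of $Z$ and $g$ over the time interval $(t-h,t)$.
Multiplying $L_mz=g^h$ by $\eta z_t$ and integrating gives
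\[
\frac12\int_\Omega\eta\,|\nabla z(\cdot,T)|^2
\le-\iint_{Q_{R,T}}\eta\,g^hz_t+\frac{4C}{R}\iint_{Q_{R,T}}|z_t| .
\]
As $h\to0$, $z_t\to Z_t$ in $L^1$ and $g^h\to g$ boundedly almost everywhere. Since
$gZ_t\ge0$, the limit of the right side is at most
$4CR^{-1}\|Z_t\|_{L^1(\Omega\times(0,T))}$. As $R$ is arbitrary,
$\nabla z(\cdot,T)\to0$ in each $L^2(\Omega_r)$, and by Poincar\'e's inequality so does
$z(\cdot,T)$. But $z(\cdot,T)\to Z(\cdot,T)$ in $L^1$. Thus $Z=0$, and then $g=L_mZ=0$.
\end{pf}

\section{The least barrier}

In this section $m$ is finite. Fix $q>n+2$. For a bounded cylinder $Q$, let
$\mathcal W(Q)$ be the space of functions $w$ with $w$, $\nabla w$, $D^2w$, and $w_t$ in
$L^q(Q)$. By (L3) they are continuous on $\overline Q$. We use the maximum principle in
this form: \emph{if $v\in\mathcal W(Q_{R,T})$ is nonpositive on the parabolic boundary
and $L_mv\ge0$ almost everywhere on $\{v>0\}$, then $v\le0$.} It follows from
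\[
0\le\iint_{Q_{R,T}}v_+L_mv
=-\iint_{Q_{R,T}}|\nabla v_+|^2-\frac1{2m}\int_{\Omega_R}v_+(\cdot,T)^2 .
\]

\begin{definition}[Barriers]
An \emph{$m$-barrier} in $Q_{R,T}$ is a function $b\in\mathcal W(Q_{R,T})$ with
\[
b\ge0,\qquad L_mb\le f\ \text{ a.e.},\qquad b\ge tp\ \text{ on }\partial D\times(0,T).
\]
\end{definition}

\begin{lemma}[There is a least barrier]\label{lem:least}
There is a function $W_m\ge0$ on $\overline\Omega\times\R$, of class $\mathcal W$ on
bounded cylinders, which vanishes for $t\le0$ and for $|x|\ge\rho(t)$, and satisfies
\begin{equation}\label{eq:par}
L_mW_m=f\chi_{\{W_m>0\}}\ \text{ a.e.},\qquad W_m=t_+\,p\ \text{ on }\partial D\times\R .
\end{equation}
If $R\ge\rho(T)$, then $W_m\le b$ for every $m$-barrier $b$ in $Q_{R,T}$.
\end{lemma}
\begin{pf}
We first work in one cylinder $Q=Q_{R,T}$ with $R\ge\rho(T)$. Extend $p$ to a function in
$C^2_c(B_a)$ and prescribe the values $tp$ on the whole parabolic boundary. Let
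$\beta_j(s):=\min\{1,js_+\}$. By (L1), the map which sends $v\in C(\overline Q)$ to the
solution of $L_mw=f\beta_j(v)$ is continuous, and its range is bounded in $\mathcal W(Q)$
independently of $j$. By (L3) and Schauder's theorem it has a fixed point $w_j$. The
maximum principle applied to $-w_j$ gives $w_j\ge0$. A subsequence converges uniformly,
and weakly in $\mathcal W(Q)$, to some $w\ge0$. Where $w>0$ we have $\beta_j(w_j)\to1$,
so $L_mw=f$. On $\{w=0\}$ we have $L_mw=0$ almost everywhere by (L3). Thus $w$ solves
\eqref{eq:par} in $Q$.

If $b$ is an $m$-barrier, then on $\{w>b\}$ we have $w>0$, and so
$L_m(w-b)=f-L_mb\ge0$. Hence $w\le b$. Every nonnegative solution with the same boundary
values is itself a barrier, so $w$ is the only one.

For $0<\tau\le T$ and a unit vector $e$, let
\[
b(x):=\tfrac12\big(\rho(\tau)-x\cdot e\big)_+^2-\tfrac12\big(a-x\cdot e\big)_+^2\ \ge0 .
\]
Then $\Delta b=\chi_{\{a<x\cdot e<\rho(\tau)\}}\le f$, and on $B_a$ we have
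$b\ge\frac12(\rho(\tau)-a)^2=M\tau$. The comparison just made, applied in $Q_{R,\tau}$
with $e=x/|x|$, gives $w(x,\tau)=0$ for $|x|\ge\rho(\tau)$. Consequently the solution in
a larger cylinder restricts to the solution in a smaller one. Together they define
$W_m$ for $t\ge0$, and we extend it by zero.
\end{pf}

\section{Monotonicity and its consequences}

We write $\chi_m:=\chi_{\{W_m>0\}}$, and we often suppress the variable $x$.

\begin{lemma}[Monotonicity in $t$ and in $m$]\label{lem:mono}
Let $0<m<k<\infty$ and $h>0$. The function $W_m$ is nondecreasing, $M$-Lipschitz, and
convex in $t$, and for $t>0$
\begin{gather}
W_m(t)-W_m(t-h)\le W_k(t)-W_k(t-h),\label{eq:mixed}\\
0\le W_k(t)-W_m(t)\le\frac{M\rho(t)^2}{2nm}.\label{eq:rate}
\end{gather}
\end{lemma}
\begin{pf}
Fix $T$, let $R=\rho(T)$, and put $\mu:=1/m-1/k>0$, so that $L_m=L_k-\mu\partial_t$.
We check in turn that each function $b$ below is an $m$-barrier in $Q_{R,T}$. The last
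column is then the inequality $W_m\le b$ of Lemma~\ref{lem:least}. (For $t\le0$ that
inequality is trivial.)
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
&b&\text{conclusion}\\ \hline
1&W_m(t+h)&W_m\text{ is nondecreasing in }t\\
2&W_m(t-h)+Mh&W_m\text{ is $M$-Lipschitz in }t\\
3&\frac12W_m(t+h)+\frac12W_m(t-h)&W_m\text{ is convex in }t\\
4&W_k(t)&W_m\le W_k\\
5&W_m(t-h)+W_k(t)-W_k(t-h)&\eqref{eq:mixed}
\end{array}
\]
All five functions are at least $tp$ on $\partial D$, and all are nonnegative, the last
by row 1. In rows 1--3, $L_mb\le f$ is immediate from \eqref{eq:par}. In row 4,
$L_mb=f\chi_k-\mu\,\partial_tW_k\le f$ by row 1. In row 5,
\[
L_mb=f\chi_k(t)-f\big[\chi_k(t-h)-\chi_m(t-h)\big]
-\mu\big[\partial_tW_k(t)-\partial_tW_k(t-h)\big],
\]
and the two brackets are nonnegative by rows 4 and 3.

Finally, $b:=W_m+M(R^2-|x|^2)/(2nm)$ is a $k$-barrier, because
$L_kb=f\chi_m+\mu\,\partial_tW_m-M/m\le f$ by row 2. At $t=T$, the inequality $W_k\le b$
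gives the upper bound in \eqref{eq:rate}.
\end{pf}

By \eqref{eq:rate}, $W_m$ increases to a continuous function $W_\infty$, uniformly for
bounded $t$. The limit is again nondecreasing, $M$-Lipschitz, and convex in $t$. It
vanishes for $t\le0$ and for $|x|\ge\rho(t)$, and it equals $t_+p$ on $\partial D$.

\begin{definition}[Representatives]
For $m\in(0,\infty]$, $x\in\Omega$, and $t>0$, let
\begin{equation}\label{eq:rep}
V_m(t):=\sup_{h>0}\frac{W_m(t)-W_m(t-h)}h,\qquad
u^{(m)}:=u_I+f\chi_m+\frac{V_m}m .
\end{equation}
\end{definition}

By convexity, $V_m$ is the left time derivative of $W_m$. So it is nondecreasing in $t$,
it takes values in $[0,M]$, and $W_m=\int_0^tV_m\,ds$. Moreover
\begin{equation}\label{eq:pos}
V_m(x,t)>0\quad\Longleftrightarrow\quad W_m(x,t)>0 .
\end{equation}
Indeed, the choice $h=t$ gives $V_m\ge W_m/t$, and if $W_m(x,t)=0$ then every quotient in
\eqref{eq:rep} is zero. In the notation of Theorem~\ref{main}, therefore, $W=W_\infty$
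and $A(t)=\{x\in\Omega:W(x,t)>0\}$.

\begin{theorem}[Pointwise convergence and existence]\label{thm:conv}
The pairs \eqref{eq:rep} satisfy part (a) of Theorem~\ref{main}, and they are weak
solutions for all $m\in(0,\infty]$.
\end{theorem}
\begin{pf}
By \eqref{eq:mixed}, each quotient in \eqref{eq:rep} increases with $m$ to the
corresponding quotient of $W$. Hence $V_m$ increases with $m$, and
\[
\sup_{m<\infty}V_m(t)=\sup_{h>0}\,\sup_{m<\infty}\frac{W_m(t)-W_m(t-h)}h=V(t).
\]
Since $W_m\uparrow W$, we also have $\chi_m\uparrow\chi_\infty$ at every point. Thus
$u^{(m)}\to u_I+f\chi_\infty=u^{(\infty)}$. As $\chi_m$ and $V_m$ are nondecreasing in
$t$, this proves (a).

Each $V_m$ is bounded and vanishes for $|x|\ge\rho(t)$, and \eqref{eq:graph} follows from
\eqref{eq:pos}. It remains to check \eqref{eq:weak}. After mollifying in time we may
assume that $\varphi_t$ is also a test function. For finite $m$, \eqref{eq:par} reads
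\begin{equation}\label{eq:int}
\Delta W_m=u^{(m)}-u_I\quad\text{a.e.}
\end{equation}
Multiply by $\varphi_t$ and integrate by parts, first in space and then in time:
\begin{align*}
\iint(u^{(m)}-u_I)\varphi_t
&=\iint W_m\Delta\varphi_t-\int_0^\infty\!\!\int_{\partial D}tp\,\partial_\nu\varphi_t\\
&=-\iint V_m\Delta\varphi+\int_0^\infty\!\!\int_{\partial D}p\,\partial_\nu\varphi .
\end{align*}
This is \eqref{eq:weak}. The case $m=\infty$ follows from (a) by dominated convergence.
\end{pf}

\begin{corollary}[The obstacle problem at every time]\label{cor:obst}
Part (b) of Theorem~\ref{main} holds.
\end{corollary}
\begin{pf}
Only the equation is left to prove. For almost every $s$, \eqref{eq:int} holds on the
slice $t=s$ for all integers $m$. Letting $m\to\infty$ gives $\Delta W(s)=f\chi_{A(s)}$
in the sense of distributions in $\Omega$. Given any $t>0$, let $s\uparrow t$ through such
times. Then $W(s)\uparrow W(t)$, and therefore $\chi_{A(s)}\uparrow\chi_{A(t)}$. So the
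equation holds at time $t$.
\end{pf}

\section{The diffusive region}

The two theorems of this section prove part (c). The sets $A(t)$ are open and increasing
because $W$ is continuous and nondecreasing in $t$. We already know that
$A(t)\subset B_{\rho(t)}$. Since $W=tp>0$ on $\partial D$, the set $A(t)$ contains all
points of $\Omega$ near $\partial D$.

\begin{theorem}[Harmonicity and growth]
For each $t>0$, $V(\cdot,t)$ is harmonic in $A(t)$ and tends to $p$ at $\partial D$. Each
bounded subset of $\Omega$ lies in $A(t)$ for large $t$.
\end{theorem}
\begin{pf}
By \eqref{eq:obst}, the quotient $(W(t)-W(t-h))/h$ is harmonic in $A(t-h)$. As
$h\downarrow0$, these sets increase to $A(t)$ and the quotients increase to
$V(t)\le M$. By Harnack's theorem, $V(t)$ is harmonic in $A(t)$. Convexity gives
$W(t)/t\le V(t)\le W(t+1)-W(t)$, and both bounds tend to $p$ at $\partial D$.

For $R\ge a$, let $H$ be harmonic in $\Omega_R$, with $H=p$ on $\partial D$ and $H=0$ on
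$\partial B_R$. The function $W(t)+(R^2-|x|^2)/(2n)$ is superharmonic in $\Omega_R$ and at
least $tH$ on its boundary. So $W(t)\ge tH-R^2/(2n)$ in $\Omega_R$. Since $H$ has a
positive minimum on $\overline\Omega\cap\overline{B_{R/2}}$, the last claim follows.
\end{pf}

\begin{definition}[The part connected to the slot]\label{def:S}
Let $G(t)$ be the largest open subset of $\Omega$ in which $u^{(\infty)}(\cdot,t)=1$
almost everywhere. The part of $\{u^{(\infty)}(\cdot,t)=1\}$ connected to the slot is the
union $S(t)$ of the components of $G(t)$ whose closures meet $\partial D$.
\end{definition}

\begin{theorem}[Where the pressure is positive]
If $0<t<s$, then $A(t)\subset S(t)\subset A(s)$. For all but countably many $t$,
$A(t)=S(t)$.
\end{theorem}
\begin{pf}
Clearly $A(t)\subset G(t)$. The closure of each component of $A(t)$ meets $\partial D$,
since otherwise the subharmonic function $W(t)$ would be positive in that bounded component
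and zero on its boundary. So $A(t)\subset S(t)$. Next, $W(s)-W(t)$ is nonnegative, it is
positive near $\partial D$, and its Laplacian $u^{(\infty)}(s)-u^{(\infty)}(t)$ vanishes in
$G(t)$. By the strong maximum principle it is positive in $S(t)$, so $S(t)\subset A(s)$.

If $A(t)\ne S(t)$, some ball $B$ with rational center and radius lies in $S(t)$ but not in
$A(t)$. Then $t=\inf\{s:B\subset A(s)\}$, and there are only countably many such numbers.
\end{pf}

Exceptional times do occur. One is the moment at which the front reaches the saturated
annulus in the example of \cite[Section~3]{BKM}.

\section{Spatial regularity for all times}

A set $\Gamma$ is \emph{Reifenberg vanishing} near $x_0$ if, uniformly for $x\in\Gamma$ near
$x_0$, the set $\Gamma\cap B_r(x)$ is within Hausdorff distance $o(r)$ of $P\cap B_r(x)$ for
some hyperplane $P=P(x,r)$ through $x$. We quote the following results of Blank \cite{Bl},
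which build on those of Caffarelli \cite{C} and of Kinderlehrer and Nirenberg \cite{KN}.

\begin{theorem}[Regularity in the obstacle problem]\label{thm:blank}
Let $0<c\le F\le1$ in $B_1$, and let $F$ have modulus of continuity $\omega$. Let $w\ge0$ be
continuous, with $\Delta w=F\chi_{\{w>0\}}$ in $B_1$ and $0\in\partial\{w>0\}$. There is a
modulus of continuity $\sigma$, depending only on $n$, $c$, and $\omega$, such that either
$m.d.(B_r\cap\{w=0\})\le r\sigma(r)$ for all $0<r\le1$, or $\{w>0\}$ has density $1/2$ at
$0$. In the second case $\partial\{w>0\}$ is Reifenberg vanishing near $0$. It is $C^1$ there
if $F$ is Dini continuous, and $C^{k+1,\gamma}$ if $F\in C^{k,\gamma}$ with $k\ge0$ and
$0<\gamma<1$.
\end{theorem}

\begin{corollary}[Regularity of the free boundary]
Part (d) of Theorem~\ref{main} holds.
\end{corollary}
\begin{pf}
Put $w(y):=d^{-2}W(x_0+dy,t)$ and $F(y):=f(x_0+dy)$. Then $1-\lambda\le F\le1$, and since
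$d\le1$, the modulus of continuity of $u_I$ is also one for $F$. By
Corollary~\ref{cor:obst}, Theorem~\ref{thm:blank} applies to $w$ for every $t>0$.
\end{pf}

This completes the proof of Theorem~\ref{main}.

\begin{remark}[The scale $d$]
In \cite{BKM} the alternative is written with $d=1$. Near the slot the factor $d$ is needed
if $\sigma$ is to be independent of $D$. Take $D=\{\delta<|x|<2\delta\}$, $p=1$, $u_I=0$, and
$t=\delta^2/(2n)$. By uniqueness for the obstacle problem, $W(t)=|x|^2/(2n)$ in $B_\delta$, so
the origin is a free boundary point of density one. But $A(t)\subset\overline{B_{3\delta}}$
by (c), and so $m.d.(B_r\setminus A(t))=2r$ at $r=4\delta$, however small $\delta$ is.
\end{remark}

\section{Appendix}

These are the linear facts used above; see \cite[Chapters~3, 6, 7, and 9]{GT} and
\cite[Chapters~II--IV]{LSU}. Here $Q=Q_{R,T}$, $n+2<q<\infty$, and $m\in(0,\infty]$.
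Constants may depend on $m$. For $m=\infty$, (L1) and (L2) are elliptic statements applied on
each time slice.

\begin{enumerate}
\item[(L1)] \emph{Solvability.} For $F\in L^q(Q)$ there is a unique $w$ with $w$, $\nabla w$,
$D^2w$, and $w_t/m$ in $L^q(Q)$ which solves $L_mw=F$ and vanishes on
$\partial\Omega_R\times(0,T)$ and, if $m<\infty$, at $t=0$. These four norms are at most
$C\|F\|_{L^q(Q)}$. If $F\in C_c^\infty(Q)$, then $w\in C^2(\overline Q)$, by the Schauder
estimates for $w$ and its time derivatives.
\item[(L2)] \emph{Interior estimate.} If $L_mw=F$ in the sense of distributions in
$B_2\times(-2,2)$, then almost everywhere in $B_1\times(-1,1)$
\[
|w|+|\nabla w|\le C\Big(\sup_t\|w(\cdot,t)\|_{L^1(B_2)}+\|F\|_{L^\infty}\Big).
\]
\item[(L3)] \emph{Sobolev functions.} The space $\mathcal W(Q)$ embeds compactly in
$C(\overline Q)$. If $w\in\mathcal W(Q)$, then $w_t$ and $D^2w$ vanish almost everywhere on
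$\{w=0\}$.
\end{enumerate}

\end{document}
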